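\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tL}{\tilde\Lambda}
\newcommand{\tJ}{\tilde J}
\newcommand{\tM}{\tilde M}
\newcommand{\tA}{\tilde A}
\newcommand{\tE}{\tilde E}
\newcommand{\tQ}{\tilde Q}
\newcommand{\tP}{\tilde P}
\newcommand{\tf}{\tilde f}
\newcommand{\tz}{{\tilde z}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\bb}[1]{[\![#1]\!]}

\begin{document}
\title{Hamiltonian structures of the non-Hamiltonian generalizations of the dispersionless 2DTL hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Bogdanov's two-component generalization of the dispersionless 2DTL hierarchy, although built from non-Hamiltonian vector fields, is itself a Hamiltonian system. It has a family of compatible nondegenerate local Poisson brackets of Dubrovin--Novikov type, depending on a function of two variables. We find the Hamiltonians and, for the simplest bracket, flat coordinates. The hierarchy is extended to a commuting family labelled by two functions of two variables, and its Lax--Sato equations are derived from a variational principle. The brackets carry over to the symmetric generalization, and the same construction gives a Hamiltonian form of the Manakov--Santini hierarchy.
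\end{abstract}

\section{Introduction}
In \cite{B10} L.V. Bogdanov found the two-component system
\begin{equation}\label{sys}
(\e^{-\phi})_{tt}=m_x\phi_{ty}-m_t\phi_{xy},\qquad
\e^{-\phi}m_{tt}=m_tm_{xy}-m_xm_{ty},
\end{equation}
which expresses the commutativity of the vector fields
\begin{equation}\label{lax}
\begin{aligned}
D_1&=\p_x-\Bigl(\la+\frac{m_x}{m_t}\Bigr)\p_t-\Bigl(\phi_x-\frac{m_x}{m_t}\phi_t\Bigr)\la\p_\la,\\
D_2&=\p_y-\frac{\e^{-\phi}}{\la m_t}(\p_t-\phi_t\la\p_\la).
\end{aligned}
\end{equation}
(The system printed in \cite{B10} differs by $y\to-y$; our sign agrees with the Lax pair.) The case $m=t$ is the dispersionless 2DTL equation \cite{TT}, and the case $\phi=0$ belongs to the hierarchy of Mart\'\i nez Alonso and Shabat \cite{MAS}. The main result of \cite{B10} is a hierarchy containing (\ref{sys}), with two sequences of times, Lax--Sato equations and a dressing scheme. It is a two-point counterpart of the Manakov--Santini hierarchy \cite{MS,B09}. Its reductions were later studied in \cite{B12}, and (\ref{sys}) was shown to give a general local form of Lorentzian Einstein--Weyl structures \cite{DFK}.

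The fields (\ref{lax}) are not Hamiltonian, but this leaves open whether the hierarchy is Hamiltonian as a dynamical system. The ordinary dispersionless 2DTL hierarchy is bi-Hamiltonian \cite{C}. On a space of pairs of analytic functions it has a flat pencil of metrics and additional flows depending on both Lax functions \cite{CDM,CM}. For non-Hamiltonian Lax fields the closest results use Lie--Poisson brackets. They concern one-dimensional vector fields \cite{Mik}, their cotangent extension \cite{OR}, and representations of heavenly type equations as compatibility conditions of coadjoint flows of a chosen seed element \cite{HPBP}. To our knowledge, no Poisson bracket of hydrodynamic type was known for the unreduced hierarchy of \cite{B10} or for the unreduced Manakov--Santini hierarchy.

We start from the observation that the graph of the dressing diffeomorphism is a surface in a four-dimensional space. Submanifolds of codimension two in a space with a volume form carry the Marsden--Weinstein symplectic structure \cite{MW,HV}; compare also Donaldson's form on spaces of maps \cite{D}. We show that the inverse of this structure, written in terms of the Lax functions and their Jacobians, is a {\em local and nondegenerate} bracket of Dubrovin--Novikov type \cite{DN}. The analytic setting, and the idea of flows depending on both Lax functions, are taken from \cite{CDM,CM}.

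In the notation of \cite{B10}, the simplest case of the result is the following. Let $J=\la(\Lambda_\la M_t-\Lambda_tM_\la)$, and let $\av{\cdot}$ be the mean value over $|\la|=1$. The flows of the hierarchy have the Hamiltonians
\begin{equation}\label{ham}
H_n=\frac1n\int\av{\e^{n\Lambda^{\rm out}}J^{\rm in}}\dd t,\qquad
\tilde H_n=-\frac1n\int\av{\e^{-n\Lambda^{\rm in}}J^{\rm out}}\dd t ,
\end{equation}
and $n=1$ gives (\ref{sys}). The corresponding bracket belongs to a linear family parametrized by a function of two variables. Functional freedom in brackets of hydrodynamic type is also known for reductions of the soliton gas equation \cite{VF}.

The densities in (\ref{ham}) pair an `out' series with an `in' series, so we need convergent series throughout. As for the ordinary 2DTL hierarchy, locality refers to the variable $t$ and to the full set of coefficients of the series. We do not claim a bracket expressed through $\phi$ and $m$ alone.

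\section{Hamiltonian structure of the generalized hierarchy}
Let $\cH$ be the algebra of functions holomorphic near the circle $S=\{|\la|=1\}$. Subscripts such as ${\ge}0$ denote subspaces of $\cH$, and projections onto them, defined by the powers of $\la$. We write $f_+=f_{\ge0}$, $f_-=f_{<0}$ and
\[
p=\ln\la,\qquad \{f,g\}=f_pg_t-f_tg_p,\qquad \av{f}=\frac1{2\pi\ii}\oint_Sf\,\dd p .
\]
Vector fields $X=X^p\p_p+X^t\p_t$ and one-forms in $\dd p$, $\dd t$ have coefficients in $\cH$ depending smoothly on $t$. Projections act on these coefficients, and $X\wedge Y=X^pY^t-X^tY^p$. From now on `in' components carry a tilde and `out' components carry no label.

The phase space $\cN$ consists of quadruples $u=(\Lambda,J,\tL,\tJ)$ with
\[
\Lambda-p,\ J-1\in\cH_{<0},\qquad \tL-p,\ \tJ\in\cH_{\ge0}.
\]
We require that $\e^\Lambda$ be univalent and $J$ have no zeros near $|\la|\ge1$, and the same for $\e^{\tL}$, $\tJ$ near $|\la|\le1$. These conditions are open. They imply that $\Lambda_p$, $J$ are invertible in $\cH_{\le0}$ and $\tL_p$, $\tJ$ are invertible in $\cH_{\ge0}$.

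A function of $(z,\tz)$ will mean a holomorphic function on an open subset of $\mathbb C^2/2\pi\ii(1,1)\mathbb Z$ containing the curves $(\Lambda,\tL)(S)$ under consideration. It is evaluated at $z=\Lambda$, $\tz=\tL$.

Put $\mu=J\,\dd p\wedge\dd t$, $\tilde\mu=\tJ\,\dd p\wedge\dd t$. A pair of vector fields $(A,\tA)$ defines a variation by Lie derivatives,
\begin{equation}\label{var}
\delta\Lambda=A\Lambda,\qquad \delta\mu=L_A\mu,\qquad
\delta\tL=\tA\tL,\qquad \delta\tilde\mu=L_{\tA}\tilde\mu .
\end{equation}
We call the pair {\em admissible} if $A=A_-$ and $\tA=\tA_+$; the variation is then tangent to $\cN$. Admissible pairs have two evident properties.

(a) Every vector field $X$ equals $\tA-A$ for exactly one admissible pair, namely $(-X_-,X_+)$. We denote the corresponding variation by $\delta_X$.

(b) Let $X$, $Y$ depend on $u$ and have admissible pairs $(A,\tA)$, $(B,\tilde B)$. Then $[\delta_X,\delta_Y]$ is the variation defined by the admissible pair
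\begin{equation}\label{comm}
\bigl(\delta_XB-\delta_YA-[A,B],\ \ \delta_X\tilde B-\delta_Y\tA-[\tA,\tilde B]\bigr).
\end{equation}
We denote the vector field corresponding to this pair by $\bb{X,Y}$.

To recover the setting of \cite{B10}, consider {\em potentials} $\Psi=(\Lambda,M,\tL,\tM)$ with
\[
M-t\in\cH_{<0},\qquad \tM\in\cH_{\ge0},\qquad J=\{\Lambda,M\},\qquad \tJ=\{\tL,\tM\}.
\]
The two Jacobi matrices are invertible over $\cH_{\le0}$ and $\cH_{\ge0}$ respectively. Hence every variation of $\Psi$ has the form $(A\Lambda,AM,\tA\tL,\tA\tM)$ for a unique admissible pair, and it induces (\ref{var}). So variations of $\Psi$ correspond bijectively to vector fields $X$. The fields
\[
E=J^{-1}\{\Lambda,\cdot\},\qquad \tE=\tJ^{-1}\{\tL,\cdot\}
\]
satisfy $E\Lambda=\tE\tL=0$ and $EM=\tE\tM=1$.

To each pair of functions $Q(z,\tz)$, $\tQ(z,\tz)$ we assign a time $s$. For finitely many such times put
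\begin{equation}\label{Phi}
\Phi=(\Lambda,\mathcal M,\tL,\tilde{\mathcal M}),\qquad
\mathcal M=M+\sum s_iQ_i,\qquad \tilde{\mathcal M}=\tM+\sum s_i\tQ_i .
\end{equation}
The Lax--Sato equation for the time $s$ requires that $\p_s\Phi=V\Phi$ for some vector field $V$. If $(A,\tA)$ is the pair of $\p_s\Psi$, this means $A+QE=V=\tA+\tQ\tE$. The equation is therefore equivalent to
\begin{equation}\label{flow}
\p_s=\delta_X,\qquad X=QE-\tQ\tE,
\end{equation}
and then $V=(QE)_++(\tQ\tE)_-$. Since $X^t$ depends only on $u$ and $X^p$ is linear in $u_t$, (\ref{flow}) is a system of hydrodynamic type on $\cN$.

The hierarchy of \cite{B10} consists of the flows
\begin{equation}\label{orig}
x_n:\ (Q,\tQ)=(\e^{nz},0),\qquad y_n:\ (Q,\tQ)=(0,\e^{-n\tz}),\qquad n\ge1 .
\end{equation}
In this case $\mathcal M=M^{\rm out}$, $\tilde{\mathcal M}=M^{\rm in}$. The times $x=x_1$, $y=y_1$ give (\ref{lax}) with $\phi=\langle\tL-p\rangle$, $m=\langle\tM\rangle$.

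\subsection{Poisson brackets}
We consider smooth loops $u(t)$ in $\cN$, $t\in\mathbb R/\mathbb Z$, and write $\iint F\,\dd p\wedge\dd t=\int\av{F}\dd t$. A smooth functional $H$ is called {\em regular} if
\[
\delta_XH=\iint\theta_H(X)\,\dd p\wedge\dd t\qquad\text{for all }X,
\]
where the one-form $\theta_H$ depends smoothly on the loop. Covectors on $\cN$ will be expressions
\[
\xi=\langle a\,\delta\Lambda+b\,\delta J+\tilde a\,\delta\tL+\tilde b\,\delta\tJ\rangle,\qquad a,b,\tilde a,\tilde b\in\cH .
\]
Any functional with a smooth variational derivative $\xi$ is regular. Indeed, integration by parts gives
\begin{equation}\label{theta}
\theta_H=-(a\,\dd\Lambda-J\,\dd b)_{>0}+(\tilde a\,\dd\tL-\tJ\,\dd\tilde b)_{\le0}.
\end{equation}

\begin{theorem}\label{T1}
For every function $\rho(z,\tz)$ the formula
\begin{equation}\label{PB}
\{K,H\}_\rho=\iint\frac{\rho(\Lambda,\tL)}{J\tJ}\;\theta_K\wedge\theta_H
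\end{equation}
defines a Poisson bracket on regular functionals, and all these brackets are compatible. The Hamiltonian operator has the Dubrovin--Novikov form
\[
\xi\mapsto g(u)\xi_t+\Gamma(u)(u_t,\xi),
\]
with $\Gamma(u)$ bilinear. If $\rho(\Lambda,\tL)$ has no zeros on $S$, then $g(u)$ is invertible, and the corresponding metric on $\cN$ is $-2\langle\rho^{-1}J\tJ\,\eta\,\zeta\rangle$, where
\begin{equation}\label{etazeta}
\eta=\frac{\delta\tL}{\tL_p}-\frac{\delta\Lambda}{\Lambda_p},\qquad
\zeta=\frac{\delta\tJ-(\tJ\,\delta\tL/\tL_p)_p}{\tJ}-\frac{\delta J-(J\,\delta\Lambda/\Lambda_p)_p}{J}.
\end{equation}
\end{theorem}

\begin{proof}
We have $\{K,H\}_\rho=\delta_{X_H}K$, where
\begin{equation}\label{XH}
X_H=\frac{\rho}{J\tJ}\bigl(\theta_H(\p_t)\,\p_p-\theta_H(\p_p)\,\p_t\bigr).
\end{equation}

{\em Locality and the metric.} By (\ref{var}), $\delta_Xu$ is the sum of $T(X^p,\p_tX^t)$ and a term bilinear in $u_t$, $X^t$, where
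\[
T(\eta,\zeta)=\bigl(-\eta_-\Lambda_p,\ -(J\eta_-)_p-J\zeta_-,\ \eta_+\tL_p,\ (\tJ\eta_+)_p+\tJ\zeta_+\bigr).
\]
The map $T$ is a bijection of $\cH^2$ onto the tangent space of $\cN$, with inverse (\ref{etazeta}). Both maps are composed of multiplications, projections and $\p_p$, so they have transposes. Thus the relation
\begin{equation}\label{gb}
\xi(T(\eta,\zeta))=\av{\gamma\eta-\beta\zeta}
\end{equation}
defines a bijection between covectors $\xi$ and pairs $(\gamma,\beta)\in\cH^2$. If $\xi$ is the variational derivative of $H$, then $\theta_H(\p_p)=\gamma$, and $\theta_H(\p_t)-\beta_t$ is bilinear in $u_t$, $\xi$. Substitution into (\ref{XH}) shows that $\delta_{X_H}u$ has the stated form, with
\begin{equation}\label{g}
g\xi=T\Bigl(\frac{\rho\beta}{J\tJ},-\frac{\rho\gamma}{J\tJ}\Bigr),\qquad
g(\xi,\xi')=\av{\frac{\rho\,(\gamma\beta'+\gamma'\beta)}{J\tJ}}.
\end{equation}
This proves the assertions about the metric.

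{\em A closed two-form.} Suppose first that $\rho$ has no zeros. Put $\sigma=1/\rho$ and
\begin{equation}\label{omega}
\omega(X,Y)=\iint\sigma\,\mu(X,Y)\,\tilde\mu=\int\langle\sigma J\tJ\,X\wedge Y\rangle\,\dd t .
\end{equation}
This form has no kernel, and $\omega(X_H,Y)=\delta_YH$. We claim that
\begin{equation}\label{closed}
\sum_{\rm cyc}\bigl(\delta_X\omega(Y,Z)-\omega(\bb{X,Y},Z)\bigr)=0 .
\end{equation}
The terms in which $\delta$ acts on $X,Y,Z$ or on their pairs cancel in the cyclic sum. We may therefore treat the pairs as independent of $u$, and (\ref{comm}) gives
\[
-\bb{X,Y}=[A+X,B+Y]-[A,B]=[X,Y]+[A,Y]+[X,B].
\]
To compute $\delta_X\omega(Y,Z)$, write $(A,\tA)=(A,A)+(0,X)$. Since $\iint L_A(\sigma\mu(Y,Z)\tilde\mu)=0$, the pair $(A,A)$ contributes
\[
-\omega([A,Y],Z)-\omega(Y,[A,Z]).
\]
In the cyclic sum this cancels $\omega([A,Y]+[X,B],Z)$. The pair $(0,X)$ contributes
\begin{multline*}
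\iint\bigl(\sigma_\tz\,(X\tL)\,\mu(Y,Z)\,\tilde\mu+\sigma\mu(Y,Z)\,L_X\tilde\mu\bigr)\\
=-\iint\bigl(\sigma_z\,(X\Lambda)\,\mu(Y,Z)+\sigma\,X(\mu(Y,Z))\bigr)\tilde\mu .
\end{multline*}
Adding the remaining term $\omega([X,Y],Z)$ and summing, we find that the left side of (\ref{closed}) equals
\[
-\iint(\sigma_z\,\dd\Lambda\wedge\mu+\sigma\,\dd\mu)(X,Y,Z)\,\tilde\mu .
\]
This is zero, because three-forms on a surface vanish.

{\em The Jacobi identity.} Take $X=X_K$, $Y=X_H$ in (\ref{closed}). Using $\omega(X_H,\cdot)=\delta H$, $\omega(X_K,\cdot)=\delta K$ and property (b), we obtain
\[
\delta_Z\{K,H\}_\rho=\omega(\bb{X_H,X_K},Z).
\]
So $\{K,H\}_\rho$ is regular and
\begin{equation}\label{hom}
X_{\{K,H\}_\rho}=\bb{X_H,X_K}.
\end{equation}
Applying the corresponding variations to a third functional gives the Jacobi identity.

If $\rho$ has zeros, then near a given loop $\rho+c$ has none for all large constants $c$. The bracket is linear in $\rho$, so it still preserves regularity. The Jacobi expression for $\rho+c$ is a polynomial in $c$, so it vanishes also at $c=0$. Compatibility follows from linearity in $\rho$.
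\end{proof}

For example, (\ref{theta}) gives $\theta=\chi(\dd p+\phi_t\dd t)$ for $\int\chi(t)\phi\,\dd t$, and $\theta=-\chi_t\dd t$ for $\int\chi(t)m_t\,\dd t$, where $m_t=\langle\tJ\rangle$. Thus each of the fields $\phi$, $m_t$ commutes with itself, and
\[
\{\phi(t),m_t(t')\}_\rho=-\av{\frac{\rho}{J\tJ}}(t)\,\delta'(t-t').
\]

\subsection{Hamiltonians}
For functions $f(z,\tz)$, $\tf(z,\tz)$ put
\begin{equation}\label{dens}
H=\int h\,\dd t,\qquad h=\langle fJ+\tf\tJ\rangle .
\end{equation}

\begin{theorem}\label{T2}
With respect to the bracket (\ref{PB}), $H$ generates the flow (\ref{flow}) with
\begin{equation}\label{Qf}
Q=\rho\,\tf_z,\qquad \tQ=\rho\,f_\tz .
\end{equation}
For every $\rho$ without zeros, each flow (\ref{flow}) has such a Hamiltonian in a neighbourhood of any point of $\cN$. All flows (\ref{flow}) commute. For $\rho=1$ the flows (\ref{orig}) have the Hamiltonians (\ref{ham}), which are in involution on all loops in $\cN$.
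\end{theorem}

\begin{proof}
We have $H=\iint(f\mu+\tf\tilde\mu)$. Under (\ref{var}) the first term varies by
\[
\iint(f_zA\Lambda+f_\tz\tA\tL-Af)\,\mu=\iint f_\tz\,(X\tL)\,\mu ,
\]
and similarly the second varies by $-\iint\tf_z(X\Lambda)\tilde\mu$. Hence
\begin{equation}\label{thetaH}
\theta_H=f_\tz J\,\dd\tL-\tf_z\tJ\,\dd\Lambda .
\end{equation}
By (\ref{XH}), $X_H=\rho\tf_zE-\rho f_\tz\tE$, which is (\ref{Qf}).

Fix $u_0\in\cN$. By univalence, the image of a thin annulus around $S$ under $(\Lambda,\tL)$ is a graph both over $z$ and over $\tz$. Integrating $Q/\rho$ in $z$ and $\tQ/\rho$ in $\tz$, starting from this graph, we solve (\ref{Qf}) in its neighbourhood.

Since $J\tJ\,E\wedge\tE=\{\Lambda,\tL\}$, the Hamiltonians $H$, $H'$ of two flows satisfy
\begin{equation}\label{inv}
\{H,H'\}_\rho=\iint\rho^{-1}(\tQ Q'-Q\tQ')\,\dd\Lambda\wedge\dd\tL .
\end{equation}
This is the integral of a holomorphic, hence closed, two-form in $z,\tz$ over a torus. It vanishes on constant loops, and therefore on all loops in a small convex neighbourhood of $u_0$. By (\ref{hom}), $\bb{X_H,X_{H'}}=0$ on these loops. The last expression depends only on a finite jet of $u(t)$, and every jet at $u_0$ is realized by such a loop. So the flows commute, both on $\cN$ and on potentials.

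For $\rho=1$ and the flows (\ref{orig}) we take $\tf=\e^{nz}/n$, $f=0$, or $f=-\e^{-n\tz}/n$, $\tf=0$. The two-form in (\ref{inv}) is then zero or $\pm\e^{nz-k\tz}\dd z\wedge\dd\tz$, which is exact.
\end{proof}

For $\rho=\e^{jz+k\tz}$, $j,k\in\mathbb Z$, and the flows (\ref{orig}), equations (\ref{Qf}) are solved globally by exponentials, multiplied by $z-\tz$ in the resonant case. Thus the hierarchy of \cite{B10} has infinitely many compatible Hamiltonian structures defined on the whole of $\cN$.

\subsection{Flat coordinates}
Let $\rho=1$. We introduce the densities
\begin{align*}
q_k&=\langle\e^{k\Lambda}J\rangle,& r_k&=\tfrac1k\langle\e^{-k\Lambda}\tJ\rangle,\\
\tilde q_k&=\langle\e^{-k\tL}\tJ\rangle,& \tilde r_k&=\tfrac1k\langle\e^{k\tL}J\rangle,\qquad k\ge1,\\
\tilde q_0&=\langle\tJ\rangle,& \tilde r_0&=\langle(\tL-\Lambda)J\rangle .
\end{align*}

\begin{theorem}\label{T3}
These functions are flat coordinates in the following sense. Their differentials separate tangent vectors at every point of $\cN$, and, up to skew-symmetry, their only nonzero brackets are
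\[
\{q_k(t),r_k(t')\}_1=\delta'(t-t'),\qquad
\{\tilde q_k(t),\tilde r_k(t')\}_1=-\delta'(t-t').
\]
\end{theorem}

\begin{proof}
All the densities have the form (\ref{dens}), and their integrals are Casimirs. Indeed, $X_H=0$ for $q_k$ and $\tilde q_k$. For $r_k$ the field $X_H=-\e^{-k\Lambda}E$ equals its negative part and preserves $\Lambda$ and $\mu$. For $\tilde r_k$ the field $X_H=-\e^{k\tL}\tE$ equals its nonnegative part and preserves $\tL$ and $\tilde\mu$. By the form of the Hamiltonian operator, the bracket of two such densities $h$, $h'$ is therefore $g(\dd h,\dd h')(t)\,\delta'(t-t')$.

For a density (\ref{dens}), formulas (\ref{gb}) and (\ref{thetaH}) give
\[
\gamma=f_\tz J\tL_p-\tf_z\tJ\Lambda_p,\qquad \beta=(fJ)_{>0}-(\tf\tJ)_{\le0}.
\]
Put $w=\gamma/(J\tJ)$. Then $w=0$ for $q_k$ and $\tilde q_k$, while
\[
w(r_k)=\e^{-k\Lambda}\Lambda_p/J\in\cH_{<0},\qquad
w(\tilde r_k)=\e^{k\tL}\tL_p/\tJ\in\cH_{\ge0}.
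\]
Consequently, for any density (\ref{dens}),
\[
\av{w(r_k)\beta}=\langle\e^{-k\Lambda}\Lambda_pf\rangle,\qquad
\av{w(\tilde r_k)\beta}=-\langle\e^{k\tL}\tL_p\tf\rangle .
\]
Since $\langle\e^{n\Lambda}\Lambda_p\rangle=\langle\e^{n\tL}\tL_p\rangle=\delta_{n0}$, formula (\ref{g}) yields $g(\dd r_k,\dd q_l)=\delta_{kl}$ and $g(\dd\tilde r_k,\dd\tilde q_l)=-\delta_{kl}$. All other products vanish at once, except
\[
g(\dd r_k,\dd\tilde r_l)=\langle\e^{-k\Lambda}\Lambda_pf_l\rangle-\tfrac1k\langle\e^{l\tL}\tL_p\,\e^{-k\Lambda}\rangle ,
\]
where $\tilde r_l=\av{f_lJ}$. Here $\p_pf_l=\e^{l\tL}\tL_p-\delta_{l0}\Lambda_p$, and integration by parts gives zero.

Suppose that all the differentials vanish on $T(\eta,\zeta)$. The functions $\beta$ of $q_k$, $\tilde q_k$ form a triangular basis of Laurent polynomials, so $\zeta=0$. The remaining conditions are
\[
\oint\tJ\eta\,\e^{-k\Lambda}\dd\Lambda=0\quad(k\ge1),\qquad
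\oint J\eta\,\e^{k\tL}\dd\tL=0\quad(k\ge0).
\]
These are the moment conditions for holomorphic extension to the exterior of the Jordan curve $\e^\Lambda(S)$ and to the interior of $\e^{\tL}(S)$. They give $\tJ\eta\in\cH_{\le0}$ and $J\eta\in\cH_{>0}$. Then $J\tJ\eta$ lies in both subspaces, and $\eta=0$.
\end{proof}

\subsection{The dressing scheme and a variational principle}
The Riemann problem of \cite{B10} requires $\Phi$ to take values in a fixed surface, the graph of the dressing diffeomorphism. We write this surface as a graph over $(z,\tz)$, as is done in the Hamiltonian case for nondegenerate solutions \cite{TTT}. The result is an analogue of Tsarev's hodograph formula \cite{Ts}.

\begin{theorem}\label{T4}
Let the potentials $\Psi_0(\la,t)$ be holomorphic near $S\times\{t_0\}$, with $\{\Lambda,\tL\}\ne0$ there. Then they satisfy $M=P(\Lambda,\tL)$, $\tM=\tP(\Lambda,\tL)$ for unique germs $P$, $\tP$. For any finite set of flows (\ref{flow}) and $(t,s)$ near $(t_0,0)$, the equations
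\begin{equation}\label{RH}
\mathcal M=P(\Lambda,\tL),\qquad \tilde{\mathcal M}=\tP(\Lambda,\tL)
\end{equation}
have a unique solution near $\Psi_0$, and it satisfies these flows. Every holomorphic variation of $\Psi_0$ is the velocity of one of the flows (\ref{flow}).
\end{theorem}

\begin{proof}
The map $(\la,t)\mapsto(\Lambda,\tL)$ is locally biholomorphic and is injective on $S\times\{t_0\}$. Hence it is biholomorphic near this circle, which defines $P$ and $\tP$. We have
\begin{equation}\label{JP}
J=P_\tz\{\Lambda,\tL\},\qquad \tJ=-\tP_z\{\Lambda,\tL\},
\end{equation}
so $P_\tz$ and $\tP_z$ have no zeros.

Regard $t$ and $s$ as parameters, and work in the Banach algebra of absolutely convergent Laurent series on a thin closed annulus. There the correspondence $\delta\Psi\leftrightarrow X$ is an isomorphism. The linearization of $(M-P,\tM-\tP)$ at $\Psi_0(\cdot,t_0)$ is
\begin{equation}\label{lin}
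X\mapsto\bigl(-P_\tz\,X\tL,\ \tP_z\,X\Lambda\bigr).
\end{equation}
It is invertible, so the implicit function theorem applies. The resulting map $\Phi$ takes values in a fixed surface, whose tangent plane is spanned by $\Phi_p$ and $\Phi_t$. Hence $\p_s\Phi=V\Phi$ for each time $s$.

Finally, $E$ and $\tE$ are independent, so any holomorphic $X$ is $QE-\tQ\tE$. The coefficients can be expressed as functions of $(\Lambda,\tL)$.
\end{proof}

The last assertion is the sense in which the family (\ref{flow}) is complete. Formula (\ref{lin}) also gives the variations $(\delta P,\delta\tP)$ of the dressing data caused by a variation of $\Psi_0$. Together with (\ref{JP}), it shows that the integrand of (\ref{omega}) is
\[
\rho^{-1}\,(\delta_X\tP\,\delta_YP-\delta_Y\tP\,\delta_XP)\,\dd z\wedge\dd\tz .
\]
Thus the two components of the dressing data are canonically conjugate, and the flows act on them by translations.

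There is also a Lagrangian formulation. It uses an action of Nambu type \cite{Tak} and is a multiform principle in the sense of \cite{LN}. On the space of real times $(t,s_1,\dots,s_N)$ consider the two-form obtained by integration over $S$,
\[
\mathcal L=\frac1{2\pi\ii}\oint_S\mathcal M\,\dd\Lambda\wedge\dd\tL\wedge\dd\tilde{\mathcal M},
\]
where $\dd$ now involves $\la$ and all the times.

\begin{theorem}\label{T5}
The potentials $\Psi$ satisfy the Lax--Sato equations if and only if, for every surface $\Sigma$ in the space of times, $\int_\Sigma\mathcal L$ is stationary under variations of $\Psi$ with compact support in $\Sigma$.
\end{theorem}

\begin{proof}
Let $\Theta=\dd z\wedge\dd v\wedge\dd\tz\wedge\dd\tilde v$ on the target space of $\Phi$. Up to a constant factor, the variation of the action is the integral over $S\times\Sigma$ of the three-form $\Theta(\delta\Phi,\dd\Phi,\dd\Phi,\dd\Phi)$. On a solution $\dd\Phi$ has complex rank two, so this form vanishes.

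Conversely, take $\Sigma$ in a $(t,s)$-plane. Let $\p_s\Psi$ and $\delta\Psi$ correspond to the fields $X$ and $Y$. The shift of $v,\tilde v$ in (\ref{Phi}) preserves $\Theta$. The two Jacobi matrices identify tangent vectors of the target with pairs of vectors, and $\Theta$ with $\mu\wedge\tilde\mu$. Under this identification $\Phi_p$ and $\Phi_t$ become $(\p_p,\p_p)$ and $(\p_t,\p_t)$, and $\Phi_s$ becomes $(A+QE,\tA+\tQ\tE)$. Hence
\[
\Theta(\Phi_p,\Phi_t,\Phi_s,\delta\Phi)=J\tJ\,(X-QE+\tQ\tE)\wedge Y .
\]
Since $Y$ is arbitrary, stationarity gives (\ref{flow}).
\end{proof}

\subsection{The two-component system}
The analytic conditions defining $\cN$ exclude no local holomorphic solutions of (\ref{sys}).

\begin{proposition}
Every holomorphic solution of (\ref{sys}) with $m_t\ne0$ is given, near any point $o=(x_0,y_0,t_0)$, by $\phi=\langle\tL-p\rangle$, $m=\langle\tM\rangle$ for a common solution of the flows generated by $H_1$ and $\tilde H_1$.
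\end{proposition}

\begin{proof}
Near $|\la|\le1$ the fields $D_1$, $\la D_2$ are holomorphic and span an involutive distribution. It is tangent to $\{\la=0\}$ and transversal to the surface $\{x=x_0,\ t=t_0\}$. By the Frobenius theorem it has first integrals $\tilde W$, $\tilde G$ near $\{|\la|\le1\}\times\{o\}$ whose values on this surface are
\[
\tilde W=\la\e^\phi,\qquad
\tilde G=y_0+\tilde Wm(o)+\int_{y_0}^y\exp\bigl(\tilde Wm_y(x_0,y',t_0)\bigr)\dd y' .
\]
Here $\tilde W$ is held fixed in the integration. Both fields send $\la\e^\phi$ and $y+\la\e^\phi m$ to $O(\la^2)$. Subtract these functions from $\tilde W$ and $\tilde G$ respectively. The first two Taylor coefficients in $\la$ of each difference satisfy homogeneous linear equations along the leaves in $\{\la=0\}$, with zero initial data. Therefore
\[
\tilde W=\la\e^\phi+O(\la^2),\qquad \tilde G=y+m\tilde W+O(\la^2).
\]
Put $\tL=\ln\tilde W$, $\tM=(\tilde G-y)/\tilde W$. The form $\Omega=\tilde W^{-2}\dd\tilde W\wedge\dd\tilde G$ is annihilated by $D_2$, so at $o$
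\[
\tL=p+\phi,\qquad
\tJ=\Omega(\p_p,\p_t)=m_t\tilde W\,\Omega(\p_p,\p_y)=m_t\exp(\tilde Wm_y).
\]

Near $|\la|\ge1$, including infinity, we use the fields $\la^{-1}D_1$, $D_2$. They are transversal to the surface $\{y=y_0,\ m=m(o)\}$, because $\la^{-1}D_1m=-m_t$. On this surface $t=t(x)$, $\dd t/\dd x=-m_x/m_t$, and we prescribe
\[
W=\la^{-1},\qquad G=x_0+Wt_0+\int_{x_0}^x\exp\Bigl(W\frac{\dd t}{\dd x}(x')\Bigr)\dd x' .
\]
Both fields send $\la^{-1}$ and $x+t\la^{-1}$ to $O(\la^{-2})$. As before, $W=\la^{-1}+O(\la^{-2})$ and $G=x+tW+O(\la^{-2})$. Put $\Lambda=-\ln W$, $M=(G-x)/W$. Since $D_1$ annihilates $\dd W\wedge\dd G$, at $o$ we get $\Lambda=p$ and $J=\exp(-m_x/(\la m_t))$.

Thus $u\in\cN$ near $o$. The four functions $\Lambda$, $M+x\e^\Lambda$, $\tL$, $\tM+y\e^{-\tL}$ are annihilated by $D_1$ and $D_2$. These are the Lax--Sato equations for $x$ and $y$.
\end{proof}

\subsection{Differential reductions}
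The bracket (\ref{PB}) does not restrict to the known brackets of the dispersionless 2DTL hierarchy. That hierarchy is the reduction $J=\tJ=1$, whose tangent space is $\{\zeta=-\eta_p\}$. For $\rho=1$ this space is its own orthogonal complement. The same holds for the tangent space $\{\eta=0\}$ of the Mart\'\i nez Alonso--Shabat reduction $\Lambda=\tL=p$. So both hierarchies live on maximal null submanifolds of $\cN$.

For the interpolating reduction $J=\la^{-\alpha}\e^{\alpha\Lambda}$, $\tJ=\la^{-\alpha}\e^{\alpha\tL}$ of \cite{B10}, formula (\ref{etazeta}) gives $\zeta=\alpha\eta-\eta_p$. After integration by parts the induced metric is
\[
-\alpha\,\langle(\Lambda_p+\tL_p)J\tJ\,\eta^2\rangle ,
\]
and it vanishes in the Toda limit $\alpha=0$.

\section{Transformations, the symmetric case and the Manakov--Santini hierarchy}
The gauge and hodograph transformations of \cite{B10} change the normalization of the potentials. Denoting the new variable $\tau$ again by $t$, we have $\Lambda-p,\ M-t\in\cH_{\le0}$, $\tL-p,\ \tM-t\in\cH_{\ge0}$, and
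\[
(1-\epsilon)\av{\Lambda-p}+\epsilon\langle\tL-p\rangle=0,\qquad
(1-\kappa)\av{M-t}+\kappa\langle\tM-t\rangle=0,
\]
where $\epsilon$, $\kappa$ are parameters. Accordingly, we define $\cN_{\epsilon,\kappa}$ by allowing constant terms in $\Lambda-p$ and $J-1$, subject to the first relation and to $(1-\kappa)\av{J}+\kappa\langle\tJ\rangle=1$.

A pair with coefficients of $A$ in $\cH_{\le0}$ and of $\tA$ in $\cH_{\ge0}$ is now called admissible if
\begin{equation}\label{adm}
(1-\epsilon)\av{A\Lambda}+\epsilon\langle\tA\tL\rangle=0,\qquad
(1-\kappa)\langle JA^t\rangle+\kappa\langle\tJ\tA^t\rangle=0 .
\end{equation}
Since $\av{AM}=\langle JA^t\rangle$, and likewise with tildes, these are exactly the pairs that preserve the normalization of the potentials.

\begin{theorem}
With this definition of $\delta_X$, Theorems \ref{T1}, \ref{T2}, \ref{T4} and \ref{T5} hold on $\cN_{\epsilon,\kappa}$ for all $\epsilon$ and $\kappa$.
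\end{theorem}

\begin{proof}
The proofs use the normalization only through properties (a), (b) and the form of $\delta_Xu$. A pair with difference $X$ has the form $(-X_-+C,X_++C)$, where the coefficients of $C$ do not depend on $\la$. Conditions (\ref{adm}) have the unique solution
\[
C^t=-\kappa\langle\tJ\rangle\langle X^t\rangle,\qquad
C^p=-\epsilon\bigl(\av{X^p}+\langle X^t\rangle\langle\tL_t\rangle\bigr).
\]
This proves (a). It also shows that $\delta_Xu$ is again the sum of $T(X^p,\p_tX^t)$ and a term bilinear in $u_t$, $X^t$. The new $T$ is obtained by adding $-\epsilon\av{\eta}$ to both $-\eta_-$ and $\eta_+$, and $-\kappa\langle\tJ\rangle\av{\zeta}$ to both $-\zeta_-$ and $\zeta_+$. On the tangent space of $\cN_{\epsilon,\kappa}$ its inverse is still (\ref{etazeta}).

It remains to check (b). The first condition in (\ref{adm}) says that the variation preserves a constraint, so it holds for commutators. For the second, use $\delta_X\av{J}=\p_t\langle JA^t\rangle$ and the multiplicativity of $\av{\cdot}$ on $\cH_{\le0}$. They give
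\[
\delta_X\langle JB^t\rangle-\delta_Y\langle JA^t\rangle
=\langle J(\delta_XB-\delta_YA-[A,B])^t\rangle .
\]
The same identity holds with tildes. Hence the pair (\ref{comm}) is admissible.
\end{proof}

The symmetric generalization of \cite{B10} corresponds to $\epsilon=\kappa=\frac12$, $y_n=\bar x_n$, and the reality conditions $\tL=-\bar\Lambda$, $\tJ=\bar J$ on $S$. Complex conjugation followed by exchange of the two fields preserves admissibility and sends $X$ to $-\bar X$. So the fields with $\bar X=-X$, that is, with real $X^p$ and imaginary $X^t$, define variations that preserve the reality conditions. On these fields the form (\ref{omega}) with $\rho=\ii$ is real. Therefore $\{\cdot,\cdot\}_{\ii}$ is a real Poisson bracket for the symmetric hierarchy. By (\ref{Qf}), the flow $c\,\p_{x_n}+\bar c\,\p_{y_n}$ has the Hamiltonian
\[
\frac2n\,\operatorname{Im}\int\av{c\,\e^{n\Lambda}\bar J}\dd t .
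\]

Finally, we transfer the construction to the Manakov--Santini hierarchy. Replace $S$ by the real line and put $p=\la$, $t=x$, $\av{f}=\int f\,\dd\la$. Let $\cH$ consist of functions with all derivatives in $L^2(\mathbb R)$. It is the direct sum of the Hardy subalgebras $\cH_+$, $\cH_-$ of the upper and lower half-planes. We require
\[
\Lambda-\la,\ J-1\in\cH_-,\qquad \tL-\la,\ \tJ-1\in\cH_+,
\]
with $\Lambda_\la$, $J$ and $\tL_\la$, $\tJ$ nonzero in the respective closed half-planes. Properties (a), (b) and the formula for $T$ are unchanged. All integrands in the proof of Theorem \ref{T1} contain at least two factors from $\cH$, so the integrations by parts are valid. Thus Theorem \ref{T1} holds with $\rho=1$.

Suppose that the jumps $\Lambda-\tL$ and $J-\tJ$ are Schwartz functions of $\la$; a similar setting is used for the dKP hierarchy in \cite{R}. By the Cauchy integral representation, $\Lambda$ and $\tL$ have the same asymptotic series at infinity in their closed half-planes, and so do $J$ and $\tJ$. Let $V_n$ be the polynomial part of the expansion of $\Lambda^nE$. The Lax--Sato equations of the Manakov--Santini hierarchy \cite{B09}, written for $\Lambda$ and its Jacobian, are
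\begin{equation}\label{MSflow}
\p_n\Lambda=V_n\Lambda,\qquad \p_n\mu=L_{V_n}\mu ,
\end{equation}
with the same equations for $\tL$, $\tilde\mu$.

\begin{proposition}
On data with Schwartz jumps, the flow (\ref{MSflow}) is generated through the bracket $\{\cdot,\cdot\}_1$ by the Hamiltonian
\[
\frac1{n+1}\iint(\Lambda^{n+1}-\tL^{n+1})(\tJ-J)\,\dd\la\,\dd x .
\]
\end{proposition}

\begin{proof}
This is (\ref{dens}) with $\tf=-f=(z^{n+1}-\tz^{n+1})/(n+1)$. Its variational derivatives are Schwartz functions, so the computation of (\ref{thetaH}) applies and gives $X=\Lambda^nE-\tL^n\tE$. The field $\Lambda^nE-V_n$ has coefficients in $\cH_-$, and $\tL^n\tE-V_n$ has coefficients in $\cH_+$. So the admissible pair of $X$ is $(V_n-\Lambda^nE,\ V_n-\tL^n\tE)$. Since $\Lambda^nE$ preserves $\Lambda$ and $\mu$, and $\tL^n\tE$ preserves $\tL$ and $\tilde\mu$, the variation (\ref{var}) is (\ref{MSflow}).
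\end{proof}

\end{document}
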